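\documentclass[aps,prb,preprint,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cP}{{\cal P}}
\newcommand{\be}{{\bf e}}

\begin{document}

\title{Crossover from exponential to lognormal conductance fluctuations
in dirty quantum dots with single channel leads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the probability of large conductance fluctuations in a weakly
disordered two-dimensional dot with two single channel leads and a level
broadening above the Thouless energy. Starting from Wegner's $n$-orbital
Hamiltonian, we prove a large deviation principle for the whole Green's
matrix of the contacts, in the limit of large $n$ followed by that of a long
inelastic length. It yields one explicit function containing the exponential
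law, the lognormal tail and the entire crossover between them, with and
without time-reversal symmetry, and it covers contacts of any transparency.
The variance of the lognormal tail depends on the separation of the contacts,
and is up to twice that obtained by renormalising each contact separately.
For ideal contacts the lognormal factor drops out.
\end{abstract}

\pacs{72.15.-v, 73.23.-b, 73.20.Fz}
\maketitle

The conductance $G$ of a quantum dot with two single channel leads fluctuates
by as much as its mean value. When the level broadening $\gamma$ is far below
the Thouless energy $E_c$, random matrix theory applies, and exact
distributions are known for non-ideal contacts and arbitrary absorption
\cite{PEI,BB,Kum}. Much less is known in the many mode regime,
$\gamma\gtrsim E_c$. There McCann and Lerner \cite{ML} found diagrammatically
the law $f(G)\propto G^{\beta-1}\exp(-\beta G/\langle G\rangle)$, where
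$\beta$ is Dyson's index. By renormalising high cumulants in the non-linear
$\sigma$ model \cite{AKL} they also obtained a tail
$\ln f\sim-(8u)^{-1}\ln^2G$, where for weak disorder $u$ is the weak
localisation parameter $\zeta_0$. These two laws have separate ranges of
validity, and both refer to tunnel contacts.

Lognormal tails of one-point quantities have been derived from saddle points
of the $\sigma$ model \cite{MK,Mir} and from optimal fluctuations of the
potential \cite{SA}. For transmission between two points, the closest results
concern an open quasi-one-dimensional sample, where the Rayleigh law was shown
to turn into a lognormal one \cite{MPS}, and the quantum Hall transition
\cite{JMZ}. Rigorous work on two-dimensional orbital models bounds the typical
fluctuations of the Green's function and shows that rare large values occur
\cite{DYYY,LY}, but does not give their distribution. To our knowledge the
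crossover in a two-dimensional dot has not been calculated by any method.

In this paper we calculate it, including its dependence on the separation and
the transparency of the contacts. The results are Eq.~(\ref{ldp}) for the
Green's matrix and Eqs.~(\ref{main}) and (\ref{param}) for the conductance.
They are proved directly from a microscopic Hamiltonian, in a weak disorder
limit specified below.

We switch on the disorder gradually while reducing the broadening, using the
flow of Refs.~\cite{flow,DYYY,LY}, and show that the Green's matrix of the
contacts performs a Brownian motion on a symmetric space. A similar picture is
familiar for wires \cite{Huf}; here the time is the logarithm of the diffusion
length. The difficulty is to justify this picture on exponentially rare
samples. We do so by means of $\ell^p$ bounds on the Green's function, a
strategy used for the Anderson model in Ref.~\cite{BDH}. We derive the bounds
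from an auxiliary field whose action is convex in the logarithm of the
intensity, an idea related to that of Ref.~\cite{SZ}.

We describe the dot by Wegner's model \cite{Weg}: a periodic $L\times L$
lattice of grains with $n$ orbitals each. The lattice constant plays the
r\^ole of the mean free path, $\ell=1$. Fix $0<v<1/4$, and let $V=(v_{xy})$
have entries $v$ for nearest neighbours, $1-4v$ for $x=y$, and zero otherwise.
The Hamiltonian is real symmetric ($\beta=1$) or complex Hermitian
($\beta=2$). Its $n\times n$ blocks $H_{xy}$ vanish where $v_{xy}=0$, and the
others have the weight
\begin{equation}
P(H)\propto\exp\Big[-\frac{\kappa}{2\tau}\sum_{x,y}
\frac{\tr H_{xy}H_{xy}^\dagger}{v_{xy}}\Big],\qquad \kappa=\frac{\beta n}{2}.
\label{model}
\end{equation}
We work at the band centre with a broadening $\gamma=2\eta$, so that the
Green's function is $\cG=(H-i\eta)^{-1}$. The unit of energy is fixed by
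$\tau=1-\eta$. For small $\eta$ the density of states is $\nu_0=n/\pi$, the
diffusion constant is $D=2v$, and the inelastic length is
$L_{in}\sim\eta^{-1/2}$.

The leads are attached to orbitals $\be_1,\be_2$ in grains $a_1,a_2$, a
distance $R$ apart. With $Z_{ij}=\be_i^\dagger\cG\be_j$, the scattering matrix
and the Landauer-B\"uttiker conductance, symmetrised as in Ref.~\cite{ML}, are
\begin{equation}
S=\frac{1+iwZ}{1-iwZ},\qquad G=\frac{2e^2}{h}\,T,\qquad
T=\tfrac12\big(|S_{12}|^2+|S_{21}|^2\big). \label{lb}
\end{equation}
Here $0<w\le1$, and each contact has transparency $\alpha=4w/(1+w)^2$.

Put $\Lambda=\ln(1/\eta)$ and fix $0<r<1$. Throughout, \emph{we first let
$n\to\infty$ and then let $\eta\to0$, with any $L\ge\eta^{-1/2}$ and with
$2\ln R/\Lambda\to r$.} This is the weak disorder limit of the many mode
regime, with $\ell\ll R\ll L_{in}$. The small parameters are
\begin{equation}
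\zeta_0=\frac{\Lambda}{8\pi vn},\qquad \zeta_R=(1-r)\zeta_0,\qquad
\epsilon=\frac{4\zeta_0}{\beta}=\frac{\Lambda}{4\pi v\kappa}. \label{zeta}
\end{equation}
The first two are the leading values, at separations $\ell$ and $R$, of the
propagator $\zeta(R)=\ln(L_{in}/R)/2\pi^2\nu_0D$ of Ref.~\cite{ML}.

The matrix $Z$ lies in the space $\mathfrak h$ of complex $2\times2$ matrices,
symmetric if $\beta=1$, for which $Y=(Z-Z^\dagger)/2i$ is positive definite.
With the metric $\tr(Y^{-1}dZ\,Y^{-1}dZ^\dagger)$ this is a complete, simply
connected symmetric space of non-positive curvature. Let $d$ be its geodesic
distance. We will prove that
\begin{equation}
-\ln\Prob(Z\in{\cal B})\approx\frac1\epsilon\inf_{\cal B}\cI,\qquad
\cI(Z)=\min_{Z_0\ {\rm diagonal}}
\left[\frac{d^2(i,Z_0)}{r}+\frac{d^2(Z_0,Z)}{1-r}\right]. \label{ldp}
\end{equation}
The precise meaning is as follows. \emph{For every Borel set
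${\cal B}\subset\mathfrak h$, the upper and lower limits of
$-\epsilon\ln\Prob(Z\in{\cal B})$ lie between the infimum of $\cI$ over the
closure of ${\cal B}$ and its infimum over the interior.}

In the proof, $C$ and $c$ are positive constants independent of $n$, $L$ and
$\eta$, and $n$ is always large in terms of all other parameters. We call an
event \emph{negligible} if
$\lim_{\eta\to0}\limsup_{n\to\infty}\epsilon\ln\Prob=-\infty$. We write
$U\simeq0$ if $|U|>\delta$ is negligible for every $\delta>0$. Since
$\epsilon\propto\Lambda/n$, a probability $e^{-cn}$ is negligible. It remains
so when multiplied by a power of $n$ and by any function of $L$ and $\eta$.

We begin with bounds on how strongly a wave can concentrate. Consider
Eq.~(\ref{model}) with any $\tau\le1$ and with a broadening
$\omega\ge\max(\eta,1-\tau)$. For a function $f$ on the lattice put
\[
\|f\|_p=\Big(\omega\sum_x|f_x|^p\Big)^{1/p},\qquad
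\delta_f=\sum|\nabla f|^2+\omega^{-1}\max|\nabla f|^2 ,
\]
where $\nabla f$ is the difference across a bond. For a wave function $\psi$
with part $\psi_x$ in grain $x$, put
\begin{equation}
\rho_\psi(x)=|\psi_x|^2,\qquad \cE(\psi)=\omega^{-1}|H\psi|^2+\omega|\psi|^2 .
\end{equation}
Thus $\|\rho_\psi\|_1\le\cE(\psi)$ and
$\cE\big((H\pm i\omega)^{-1}\chi\big)=|\chi|^2/\omega$. Fix $p\ge2$, a real
function $f$ and a large number $M$. We claim that, for small $\eta$,
\begin{subequations}\label{apriori}
\begin{align}
\|\rho_\psi\|_p&\le Cp\,\cE(\psi)&&\text{for all }\psi,\label{apA}\\
|\chi^\dagger[H,f]\psi|^2&\le C\delta_f\,\cE(\chi)\cE(\psi)
&&\text{for all }\chi,\psi,\label{apB}\\
{\rm Im}\,\be_j^\dagger(H-i\omega)^{-1}\be_j&\le M
&&\text{for }j=1,2,\label{apC}
\end{align}
\end{subequations}
except with probabilities $e^{-cn/p}$, $e^{-cn}$ and
$\exp(-cn\ln^2M/\Lambda)$, respectively. The constants depend only on $v$. For
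$\omega\ge1/2$, Eqs.~(\ref{apA}) and (\ref{apC}) always hold, and
Eq.~(\ref{apB}) follows from the standard bound $\|H_{xy}\|\le C$ on Gaussian
blocks. We may therefore assume $\omega<1/2<\tau$.

Given $H$, let $\xi,\xi'$ be independent Gaussian vectors, real for $\beta=1$
and complex for $\beta=2$, with density proportional to $e^{-\kappa\cE}$. For
$k=0,1,2$ let $P_k$ be the joint law in which $H$ has the weight
$P(H)\det(H^2+\omega^2)^{-k\beta/2}$. The physical law is $P_0$. Now
\[
|d\ln\det(H^2+\omega^2)|\le \omega^{-1}L\,(n\tr dH^2)^{1/2},
\]
so this logarithm is a Lipschitz function of the standard Gaussian variables
in $H$, with a constant independent of $n$. By Gaussian concentration, the
ratios of the three laws have second moments bounded in $n$. By the Schwarz
inequality, an event of probability $e^{-bn}$ under one law then has
probability at most $e^{-bn/3}$ under the others.

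Under $P_1$ the weight of $(H,\xi)$ is $P(H)e^{-\kappa\cE(\xi)}$, and $H$ can
be integrated out. The parts of the vectors $(H\xi)_x$ orthogonal to $\xi_x$
are independent of one another and of the parallel parts. Each has $n-1$
components of variance $\tau(V\rho_\xi)_x/n$, and contributes
$[1+\tau(V\rho_\xi)_x/\omega]^{-\beta(n-1)/2}$. The parallel parts contribute
a factor independent of $n$, and the volume element gives
$\prod_x\rho_\xi(x)^{\kappa-1}$. Define $\mu\in[2/3,1]$ by
$\omega\mu+\tau\mu^2=1$, and write $\rho_\xi=\mu e^\phi$. The density of
$\phi$ is then proportional to $e^{-\kappa A}$ times a positive,
$n$-independent function of at most exponential growth, where
\begin{align}
A&=\sum_x\Big\{\ln\big[\omega\mu+\tau\mu^2(Ve^\phi)_x\big]-\phi_x
+\omega\mu(e^{\phi_x}-1)\Big\}\nonumber\\
&\ge\tau\mu^2\sum_x\big[\ln(Ve^\phi)_x-(V\phi)_x\big]
+\omega\mu\sum_x(e^{\phi_x}-1-\phi_x). \label{action}
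\end{align}
The inequality uses concavity of the logarithm and
$\sum_x(V\phi)_x=\sum_x\phi_x$. All terms in the last line are non-negative,
and $A=0$ at $\phi=0$. Laplace's method gives
$P_1(A>b)\le e^{-\kappa b+o(n)}$.

Suppose that $A$ is below a small constant. Each term of the first sum in
Eq.~(\ref{action}) is at least $c\min(1,|\nabla\phi|^2)$ for every bond at
$x$, so $\sum|\nabla\phi|^2\le CA$. Divide the lattice into boxes with sides
of order $\omega^{-1/2}$. By Jensen's inequality, the squared mean of $\phi$
over a box is at most $C$ times the contribution of that box to the second
term. Poincar\'e's inequality in each box then gives
$\omega\sum\phi^2\le CA$. The two-dimensional Sobolev inequalities bound
$\|\phi\|_p^2/p$ and $\max\phi^2/\Lambda$ by
$C(\sum|\nabla\phi|^2+\omega\sum\phi^2)$; for $\omega L^2\ge1$ they follow
from the Hausdorff-Young inequality. Hence
\begin{equation}
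\|\phi\|_p^2\le CpA,\qquad \max\phi^2\le C\Lambda A. \label{sob}
\end{equation}
For $A\le c/p$ it follows that
$\|e^\phi-1\|_p\le\sum_{k\ge1}\|\phi\|_{kp}^k/k!\le C$. Therefore, under any
of the three laws,
\begin{equation}
\Prob\big(\|\rho_\xi-\mu\|_p>C\big)\le e^{-2\kappa b},\qquad b=c/p.
\label{good}
\end{equation}

To pass from the random vector $\xi$ to all vectors, call $\xi$ bad if
$\|\rho_\xi-\mu\|_p>C$. Outside a set of $H$ of probability $e^{-\kappa b}$,
the conditional probability that $\xi$ is bad is at most $e^{-\kappa b}$. Fix
such an $H$ and a $\psi$ with $\cE(\psi)=b/4$. The density of $\xi\pm\psi$
relative to that of $\xi$ has second moment $e^{2\kappa\cE(\psi)}$, so
$\xi\pm\psi$ is bad with probability at most $e^{-\kappa b/4}$. Hence there is
a $\xi$ for which none of $\xi,\xi\pm\psi$ is bad. The identity
$2\rho_\psi=\rho_{\xi+\psi}+\rho_{\xi-\psi}-2\rho_\xi$ gives
$\|\rho_\psi\|_p\le2C$, which is Eq.~(\ref{apA}) by homogeneity. For $\beta=1$
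a complex $\psi$ is split into its real and imaginary parts.

For Eq.~(\ref{apB}) we use $P_2$. Given $\xi$ and $\xi'$, the matrix $H$ is
then a centred Gaussian with a smaller covariance than in Eq.~(\ref{model}).
The variance of $Q=\xi'^\dagger[H,f]\xi$ is thus at most
\[
\frac Cn\sum_{x,y}v_{xy}(f_x-f_y)^2\rho_{\xi'}(x)\rho_\xi(y).
\]
This is below $C\delta_f/n$ when neither vector is bad for $p=2$. So
$|Q|^2\le\delta_f$ except with probability $e^{-cn}$, under $P_2$ and hence
under $P_0$. Since $Q$ is a quadratic form in $(\xi,\xi')$, the preceding
argument with the shifts $\pm(\psi,\chi)$ proves Eq.~(\ref{apB}).

If Eq.~(\ref{apC}) fails, then $|\be_j^\dagger\xi|^2\ge M/\Lambda$ with
conditional probability at least $e^{-\kappa/\Lambda-o(n)}$. This event
requires either $\rho_\xi(a_j)\ge\sqrt M$, or that one orbital carries a
fraction $\sqrt M/\Lambda$ of $\rho_\xi(a_j)$. By Eq.~(\ref{sob}) the first
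has probability at most $\exp(-c\kappa\ln^2M/\Lambda)$. The second has
probability at most $\exp[-\kappa\sqrt M/\Lambda+o(n)]$, because the direction
of $\xi_{a_j}$ is uniformly distributed. Taking the ratio proves the bound for
Eq.~(\ref{apC}).

We now switch on the disorder. Let $H$ be the matrix Brownian motion whose law
at time $\tau$ is Eq.~(\ref{model}), and put
\[
\omega=1-\tau=e^{-s},\qquad \cG=(H-i\omega)^{-1},\qquad 0\le s\le\Lambda .
\]
The diffusion length is $e^{s/2}$. The matrix $Z(s)$ starts from $i$ and
reaches its physical value at $s=\Lambda$. Let $X$ and $\tilde X$ have columns
$X_j=\cG\be_j$ and $\tilde X_j=\cG^\dagger\be_j$, and define the $2\times2$
intensity matrices
\begin{equation}
K(x)=X_x^\dagger X_x,\qquad \tilde K(x)=\tilde X_x^\dagger\tilde X_x,\qquad
K'(x)=\tilde X_x^\dagger X_x .
\end{equation}
The Ward identity reads $\omega\sum_xK(x)=\omega\sum_x\tilde K(x)=Y$.

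Estimates such as (\ref{apriori}) can be made simultaneous in $s$ by applying
them on a grid of spacing $1/n$. Between grid points $H$ moves by less than
$n^{-1/4}$ in norm, except with probability $\exp(-cn^{3/2})$. We stop the
flow if Eq.~(\ref{apC}) fails for one of the broadenings $\omega_k=2^k\omega$,
$k\ge0$. This happens with probability at most $\exp(-c\ln^2M/\epsilon)$. We
let $M\to\infty$ at the end; until then all processes are stopped, and
constants may depend on $M$.

Write $X_j=\sum_{k\ge0}\psi_k$, where
$\psi_k=[(H-i\omega_k)^{-1}-(H-i\omega_{k+1})^{-1}]\be_j$. By the resolvent
identity and Eq.~(\ref{apC}), $\cE(\psi_k)\le M$ at broadening $\omega_k$.
Equation (\ref{apA}) then gives $\|\rho_{\psi_k}\|_3\le C2^{-k/3}$ in the norm
defined with $\omega$. Summing, and using the Ward identity, we have outside a
negligible event
\begin{equation}
\|\rho_{X_j}\|_p\le C,\qquad\|\rho_{\tilde X_j}\|_p\le C,\qquad 1\le p\le3.
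\label{Xp}
\end{equation}

As $n\to\infty$ on a fixed lattice, the self-consistent Born and ladder
approximations become exact for normalised traces \cite{Weg,KP}:
\begin{equation}
\frac{\tr\cG_{xx}}n\to i,\qquad
\frac{\tr\cG_{xy}^\dagger\cG_{xy}}n\to\Big(\frac1{1-\tau V}\Big)_{xy},\qquad
\frac{\tr\cG_{yx}\cG_{xy}}n\to-\Big(\frac1{1+\tau V}\Big)_{xy}.
\label{ladder}
\end{equation}
These traces have Lipschitz constants of order $1/n$, so a fixed deviation has
a probability exponentially small in $n^2$. We denote the diffusion propagator
$(1-\tau V)^{-1}$ by $\Theta_s$. The kernel $\omega\Theta_s$ is the law of a
lazy random walk stopped at rate $\omega$. Its mean square displacement is at
most $C/\omega$, and standard random walk estimates give
\begin{equation}
\|\Theta_s(\cdot,x)\|_3\le C,\qquad
\|\Theta_s(\cdot,x)-\Theta_s(\cdot,y)\|_1\le C\omega^{1/2}|x-y|. \label{walk}
\end{equation}

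In It\^o's formula the first limit in Eq.~(\ref{ladder}) cancels the change of
$\omega$, leaving $d\cG=-\cG\,dH\,\cG$. Here and below we omit drifts whose
total variation tends to zero as $n\to\infty$, outside a negligible event;
these include the extra contractions of order $1/n$ for $\beta=1$. The other
two limits give the drifts $(1-\tau V)^{-1}VK\,d\tau$ for $K$ and
$-(1+\tau V)^{-1}VK'\,d\tau$ for $K'$. Consequently $(1-\tau V)K$ and
$(1+\tau V)K'$ are martingales. Every statement about $K$ also holds for
$\tilde K$, by the symmetry $H\to-H$.

Fix a final time $t$ and a real function $g$ with $|g|\le1$. Put
$h=e^{-t}\Theta_tg$, so that $|h|\le1$. Pairing $(1-\tau V)K$ with $h$ gives,
for $s\le t$, the martingale
\begin{equation}
N(s)=\omega\sum_xg_s(x)K(x),\qquad g_s=e^{s-t}g+(1-e^{s-t})Vh,\qquad|g_s|\le1.
\label{mart}
\end{equation}
Its increments are
$dN_{ij}=-\psi_i^\dagger\,dH\,X_j-X_i^\dagger\,dH\,\psi_j$, where now
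$\psi_j=\omega\cG^\dagger g_sX_j$ and $\cE(\psi_j)\le Y_{jj}\le M$. The
quadratic variation of a term $\psi^\dagger dH\,X_j$, per unit $s$, is at most
\begin{equation}
\frac C\kappa\,\|\rho_\psi V\rho_{X_j}\|_1
\le\frac C\kappa\,\|\rho_\psi\|_2\|\rho_{X_j}\|_2\le\frac C\kappa, \label{qv}
\end{equation}
by Eqs.~(\ref{apA}) and (\ref{Xp}). The same construction and bound apply to
$K'$, with $h=-e^{-t}[1+(1-e^{-t})V]^{-1}g$. In that case $|h|\le Ce^{-t}$,
because $1+\tau V$ is uniformly diagonally dominant for $v<1/4$.

We use two facts about continuous martingales. First, a real martingale moves
by $b$ while its quadratic variation $[N]$ stays below $b'$ with probability
at most $2\exp(-b^2/2b')$. Second, suppose that $N$ is vector valued, that
$N(0)\simeq0$, and that for every fixed $p\ge2$, outside a negligible event,
\begin{equation}
\frac{d[N]}{ds}\le\frac C\kappa\big(p|N|^{2-2/p}+U_p\big),\qquad
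\sup_sU_p\simeq0, \label{escape}
\end{equation}
with $C$ independent of $p$. Then $\sup_s|N|\simeq0$. To see this, put
$F=(|N|^2+\delta^2)^{1/2p}$ with $\delta<1$. When $U_p\le\delta^2$ we have
$d[F]/ds\le2C/\kappa p$, and the It\^o drift of $F$ vanishes as $n\to\infty$.
If $\delta$ is small, $F$ must grow by $b^{1/p}/2$ before $|N|$ reaches $b$.
By the first fact this has probability at most
$2\exp(-cp\,b^{2/p}/\epsilon)$, and $p$ is arbitrarily large.

We next show that the intensity stays near its source. Put $W=\sqrt\Lambda$
and take an integer $0\le m\le\Lambda-3W+1$. Let $f$ vanish for
$|x-a_j|\le e^{(m+W)/2}$, equal one for $|x-a_j|\ge e^{(m+2W)/2}$, and be
linear in $\ln|x-a_j|$ in between. Then $\delta_f\le C/W$ for $s\le m$. The
claim is that
\begin{equation}
\sup_{s\le m}J(s)\simeq0,\qquad J=\|f^2\rho_{X_j}\|_1, \label{tight}
\end{equation}
uniformly in $m$. Use Eq.~(\ref{mart}) with $t=m$ and $g=f^2$. Since $f$
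varies by $o(1)$ over a diffusion length, $g_s=f^2+o(1)$ uniformly. Thus
$N_{jj}=J+o(1)$ and $N_{jj}(0)=o(1)$. Split $\psi_j=f\psi'+\psi''$, where
\[
\psi'=\omega\cG^\dagger fX_j,\qquad
\psi''=\omega\cG^\dagger(g_s-f^2)X_j-\cG^\dagger[H,f]\psi' .
\]
Here $\cE(\psi')=J$. Applying Eq.~(\ref{apB}) with $\chi$ equal to $\cG$ times
an arbitrary unit vector gives
$\omega|\cG^\dagger[H,f]\psi'|^2\le C\delta_fJ$. Hence
$\|\rho_{\psi''}\|_1=o(1)$. Also $\|\rho_{\psi''}\|_3\le C$, by
Eq.~(\ref{apA}) for $\psi_j$ and $\psi'$. By interpolation
$\|\rho_{\psi''}\|_2=o(1)$, so $\psi''$ contributes $o(1)/\kappa$ to
Eq.~(\ref{qv}). For the other part, H\"older's inequality gives
\[
\|f^2\rho_{\psi'}V\rho_{X_j}\|_1\le\|\rho_{\psi'}\|_p\,
\|f^2V\rho_{X_j}\|_1^{1-2/p}\,\|\rho_{X_j}\|_2^{2/p}
\le CpJ\,[J+o(1)]^{1-2/p}.
\]
So $N_{jj}$ satisfies Eq.~(\ref{escape}), and Eq.~(\ref{tight}) follows.

We can now show that the intensity keeps its diffusive shape, although its
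amplitude $Y$ changes by factors of order one. Uniformly for
$3W\le t\le\Lambda$, and for $p=1,2$,
\begin{equation}
\|K_{ij}-Y_{ij}\Theta_t(\cdot,a_k)\|_p\simeq0\quad(k=i\text{ or }j),\qquad
\|K'_{ij}\|_p\simeq0. \label{rigid}
\end{equation}
To prove this, put $s=t-3W$ in Eq.~(\ref{mart}). By Eq.~(\ref{qv}),
$|N(t)-N(s)|>\delta$ has probability of order $\exp(-c\kappa\delta^2/W)$. This
is negligible because $W\ll\Lambda$. In particular $g=1$ gives
$Y(t)\simeq Y(s)$. By Eq.~(\ref{tight}) with $m=\lceil s\rceil$ and the
Schwarz inequality, all but a vanishing part of $\|K_{ij}(s)\|_1$ lies within
a distance $Ce^{(t-W)/2}$ of $a_k$. There $g_s=h(a_k)+o(1)$ by
Eq.~(\ref{walk}). Therefore
\[
e^{-t}\sum_xg(x)K_{ij}(x)\simeq h(a_k)Y_{ij}
=e^{-t}\sum_xg(x)\,Y_{ij}\Theta_t(x,a_k),
\]
with $K$ and $Y$ taken at time $t$. For $K'$ we have $g_s=o(1)$ everywhere, so
the right-hand side is replaced by zero. The number of functions $g=\pm1$ does
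not depend on $n$, so these relations hold for all of them at once. This
proves Eq.~(\ref{rigid}) for $p=1$. The case $p=2$ follows by interpolation
with Eqs.~(\ref{Xp}) and (\ref{walk}).

The equation $dZ=-\tilde X^\dagger dH\,X$ can now be closed. Let $B$ be a
complex $2\times2$ matrix, symmetric if $\beta=1$. Equation (\ref{model})
gives, for both values of $\beta$,
\begin{equation}
\frac{d[{\rm Re}\tr B^\dagger Z]}{ds}=\frac{\omega}{2\kappa}\sum_{x,y}v_{xy}
\Big\{\tr BK(x)B^\dagger\tilde K(y)
+{\rm Re}\tr B^\dagger K'(y)B^\dagger K'(x)\Big\}. \label{cov}
\end{equation}
By Eq.~(\ref{Xp}) this is always at most $C/\kappa$. By Eq.~(\ref{rigid}) we
may drop $K'$ and replace $K$ and $\tilde K$ by their diffusive forms. The
remaining lattice sums are $\omega(\Theta_sV\Theta_s)(a_i,a_j)$. If
$1\ll e^{s/2}\ll L$ and $|a_i-a_j|\ll e^{s/2}$, they tend to
\[
\omega\int\frac{d^2k}{(2\pi)^2}\,\frac1{(\omega+vk^2)^2}=\frac1{4\pi v}.
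\]
If $R\gg e^{s/2}$, the sums with $i\ne j$ tend to zero. In that case also
$Y_{12}\simeq0$, because the two choices of $k$ in Eq.~(\ref{rigid}) give
asymptotically disjoint profiles.

Put $\lambda=s/\Lambda$. We have shown that, outside a set of $\lambda$ of
length $o(1)$, the covariance of $dZ$ is
$\frac12\epsilon\,\hat\sigma^2d\lambda$ with a non-negative operator
$\hat\sigma\simeq\sigma_\lambda(Z)$, where
\begin{equation}
\sigma_\lambda(Z)B=
\begin{cases}
{\rm diag}(Y_{11}B_{11},\,Y_{22}B_{22}),&\lambda<r,\\
Y^{1/2}BY^{1/2},&\lambda>r.
\end{cases} \label{sigma}
\end{equation}
On scales below $R$ the two contacts fluctuate independently. On larger scales
$Z$ moves isotropically in $\mathfrak h$.

To finish the proof, represent the martingale as
$dZ=(\epsilon/2)^{1/2}\hat\sigma\,d{\cal W}$. Here ${\cal W}(\lambda)$ is a
standard Brownian motion for the scalar product ${\rm Re}\tr B^\dagger B'$.
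Compare $Z$ with the solution of
\begin{equation}
dZ'=(\epsilon/2)^{1/2}\sigma_\lambda(Z')\,d{\cal W},\qquad Z'(0)=i.
\label{sde}
\end{equation}
The part of $Z-Z'$ driven by $\hat\sigma-\sigma_\lambda(Z)$ has quadratic
variation $\epsilon U$ with $U\simeq0$, so this part is $\simeq0$. The part
driven by $\sigma_\lambda(Z)-\sigma_\lambda(Z')$ satisfies Eq.~(\ref{escape})
while $Z'$ stays in a fixed geodesic ball and $|Z-Z'|$ is small, because
$\sigma_\lambda$ is Lipschitz on compact sets. Hence $Z\simeq Z'$ until $Z'$
leaves the ball.

By the Freidlin-Wentzell theorem \cite{DZ}, applied on $[0,r]$ and on $[r,1]$,
the paths of Eq.~(\ref{sde}) within the ball obey a large deviation principle
with the action $\epsilon^{-1}\int_0^1\tr\dot B^\dagger\dot B\,d\lambda$,
minimised subject to $\dot Z'=\sigma_\lambda(Z')\dot B$. This is
$\epsilon^{-1}$ times the integral of the squared speed in $\mathfrak h$, and
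the path must be diagonal for $\lambda<r$. Leaving a ball of radius $b$ about
$i$ costs at least $b^2/\epsilon$. The diagonal matrices form a totally
geodesic submanifold, so the minimal action for a given end point $Z$ is
$\cI(Z)/\epsilon$. Letting $b$ and $M$ tend to infinity proves
Eq.~(\ref{ldp}).

We turn to the conductance, for which $\cI$ must be minimised at given $T$.
Let $Z_*={\rm diag}(z_1,z_2)$ be the diagonal matrix nearest to $Z$, and
define $q,\theta\ge0$ by $d^2(i,Z_*)=2q^2$ and $d^2(Z_*,Z)=2\theta^2$.
Non-positive curvature gives $d^2(Z_0,Z)\ge d^2(Z_0,Z_*)+2\theta^2$ for every
diagonal $Z_0$. With the triangle inequality this yields
\begin{equation}
\cI(Z)\ge2q^2+\frac{2\theta^2}{1-r}. \label{lower}
\end{equation}

The map $Z\mapsto S$ takes $\mathfrak h$ onto the strict contractions,
symmetric if $\beta=1$. A matrix with singular values $\tanh(\theta_j/2)$ is
at distance $(\theta_1^2+\theta_2^2)^{1/2}$ from $S=0$. Up to phases of the
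leads, $Z_*$ is mapped to $\Gamma={\rm diag}(\Gamma_1,\Gamma_2)$, where
$\Gamma_j=\tanh(q_j/2)$ and $q_j$ is the hyperbolic distance from $z_j$ to
$i/w$. Write
\[
S=\Gamma+(1-\Gamma^2)^{1/2}S'(1+\Gamma S')^{-1}(1-\Gamma^2)^{1/2}.
\]
This is an isometry which preserves the diagonal matrices and sends $S'=0$ to
$\Gamma$. The geodesic from $Z_*$ to $Z$ is normal to the diagonal
submanifold, so $S'$ is purely off-diagonal. Its entries $s_1,s_2$ satisfy
$|s_j|=\tanh(\theta_j/2)$ with $\theta_1^2+\theta_2^2=2\theta^2$, and
\[
T=\frac{(1-\Gamma_1^2)(1-\Gamma_2^2)\,(|s_1|^2+|s_2|^2)}
{2\,|1-\Gamma_1\Gamma_2s_1s_2|^2}.
\]
Since $\tanh^2\sqrt y$ is concave in $y$, both $(|s_1|^2+|s_2|^2)/2$ and
$|s_1s_2|$ are at most $\tanh^2(\theta/2)$. Also $(q_1+q_2)/2\ge q_0-q$ by the
triangle inequality, where $q_0=\ln(1/w)$. Replacing $q$ by $\min(q,q_0)$,
which preserves Eq.~(\ref{lower}), we obtain
\begin{equation}
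\sqrt T\le\frac{\sinh\theta}
{\cosh\theta\cosh\frac{q_1-q_2}2+\cosh\frac{q_1+q_2}2}
\le\frac{\sinh\theta}{\cosh\theta+\cosh(q_0-q)}. \label{upper}
\end{equation}
Equations (\ref{lower}) and (\ref{upper}) are both saturated by
\[
Z=ie^{q}\begin{pmatrix}\cosh\theta&\sinh\theta\\
\sinh\theta&\cosh\theta\end{pmatrix},\qquad Z_0=ie^{rq}.
\]
The last member of Eq.~(\ref{upper}) increases strictly with $\theta$, so the
open and closed events in Eq.~(\ref{ldp}) give the same infimum. Thus the
probability $\cP$ that the transmission exceeds a value $T\in(0,1)$ is given
by
\begin{equation}
-\ln\cP\approx\frac\beta2\,\min\left\{\frac{q^2}{\zeta_0}
+\frac{\theta^2}{\zeta_R}\ :\
\frac{\sinh\theta}{\cosh\theta+\cosh(q_0-q)}=\sqrt T\right\},\qquad
\alpha=\frac1{\cosh^2(q_0/2)}. \label{main}
\end{equation}
The ratio of the two sides tends to one in our limit. Breaking time-reversal
symmetry doubles the exponent for all $T$ and $\alpha$.

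For tunnel contacts, whose transparencies may now differ, Eq.~(\ref{lb})
reduces to the quantity studied in Ref.~\cite{ML},
$G=\frac12G_0(|Z_{12}|^2+|Z_{21}|^2)$ with $G_0=e^2\alpha_1\alpha_2/2h$. The
mean value found there is $\langle G\rangle=2G_0\zeta_R$. Letting $w\to0$ in
the deterministic bound (\ref{upper}) turns the constraint into
$G/G_0=e^{2q}\sinh^2\theta$. The minimum lies at
$q=(\zeta_0/\zeta_R)\,\theta\tanh\theta$. For every fixed $G/G_0>0$ the
probability of exceeding $G$ therefore has the parametric form
\begin{equation}
\frac G{G_0}=\sinh^2\!\theta\,
\exp\Big(\frac{2\zeta_0}{\zeta_R}\,\theta\tanh\theta\Big),\qquad
-\ln\cP\approx\frac{\beta\theta^2}{2\zeta_R}
\Big(1+\frac{\zeta_0}{\zeta_R}\tanh^2\theta\Big). \label{param}
\end{equation}
The two ends of this curve are
\begin{subequations}
\begin{align}
-\ln\cP&\approx\frac{\beta G}{\langle G\rangle}
\Big[1-\Big(2\zeta_0+\frac23\zeta_R\Big)\frac G{\langle G\rangle}+\dots\Big],
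&&G\ll\langle G\rangle/\zeta_0,\label{small}\\
-\ln\cP&\approx\frac{\beta}{8(\zeta_0+\zeta_R)}\,
\ln^2\frac{8\zeta_RG}{\langle G\rangle},
&&\ln(G/G_0)\gg\zeta_0/\zeta_R.\label{large}
\end{align}
\end{subequations}

The first term of Eq.~(\ref{small}) is the exponent found diagrammatically in
Ref.~\cite{ML}. Equation (\ref{large}) is a lognormal tail, with
$u=(\zeta_0+\zeta_R)/\beta$ in place of $u=\zeta_0$. The extra term arises on
scales between $R$ and $L_{in}$, where a single fluctuation enhances the
intensity at both contacts. It is absent if the two contacts are renormalised
separately, and it doubles $u$ as $r\to0$. In the opposite limit $r\to1$, at
fixed $\zeta_0G/\langle G\rangle$, Eq.~(\ref{param}) becomes
\begin{equation}
-\ln\cP\approx\frac{\beta}{8\zeta_0}\,(y^2+2y),\qquad
ye^y=\frac{4\zeta_0G}{\langle G\rangle}.
\end{equation}
For $\beta=1$ and large $y$ this recovers the coefficient of $\ln^2G$ in
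Ref.~\cite{ML}. As a further check, Eq.~(\ref{ldp}) gives the exponent
$\beta\ln^2Y_{11}/4\zeta_0$ for the normalised local density of states. For
$\beta=2$ this agrees with the saddle point result for an open sample
\cite{Mir}, with $L_{in}$ in place of $L$.

For ideal contacts $q_0=0$, and the minimum in Eq.~(\ref{main}) lies at $q=0$:
\begin{equation}
-\ln\cP\approx\frac{2\beta}{\zeta_R}\,{\rm artanh}^2\sqrt T .
\end{equation}
The parameter $\zeta_0$ has dropped out, and with it the lognormal factor
$e^{2q}$. An enhanced local density of states improves the matching of a
tunnel contact to the dot, but can only spoil the matching of an ideal one.

In summary, we have proved the large deviation law (\ref{ldp}) for the Green's
matrix of two point contacts on a two-dimensional disordered dot. It gives the
crossover from exponential to lognormal conductance fluctuations in closed
form, corrects the width of the lognormal tail, and extends both laws to
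contacts of any transparency. The results hold for the model (\ref{model}) at
the band centre, with $n\to\infty$ taken before $L_{in}/\ell\to\infty$. They
determine exponents and not prefactors, and they do not cover the stronger
disorder $\zeta_0\sim1$.

\end{document}
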